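\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.2cm,bottom=3.2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hm}{\mathcal{H}^m_{|\cdot|}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{Remark}[teo]{Remark}

\begin{document}

\title[A short proof of the area formula for intrinsic graphs]
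{A short proof of the area formula for intrinsic graphs in homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Corni--Magnani area formula for the
spherical measure of intrinsic graphs in homogeneous groups. The proof does not
need the continuity of the intrinsic differential. Its main observation is that the
Jacobian of a group projection is invariant under dilations, and therefore constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Intrinsic graphs are the regular surfaces of Geometric Measure Theory in
homogeneous groups, \cite{FMS14,FS16}. They may be fractal for the Euclidean
distance, \cite{KS04}, so the classical area formula does not compute their measure.
Corni and Magnani found a formula for their spherical measure that holds in every
homogeneous group, in every codimension and for every homogeneous distance,
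\cite[Theorem~1.2]{CM}. The purpose of this note is to prove it in a simpler way.

Let $\G$ be a homogeneous group with a homogeneous distance $d$ and a Euclidean
norm $|\cdot|$. Let $(\W,\V)$ be a couple of complementary subgroups, where $\W$
has topological dimension $m$ and Hausdorff dimension $M$. A map $\phi:A\to\V$ on
an open set $A\subset\W$ has graph map $\Phi(w)=w\phi(w)$ and intrinsic graph
$\Sigma=\Phi(A)$. This notation is kept throughout the paper, and the definitions
are recalled in Sections~\ref{sect:groups} and~\ref{sect:density}.

If $\phi$ is intrinsically differentiable at $w$, then
$G_w(\eta)=\eta\,d\phi_w(\eta)$ maps $\W$ onto the tangent subgroup $\T_x$ to
$\Sigma$ at $x=\Phi(w)$. The \emph{intrinsic Jacobian} of \cite{CM} and the
\emph{spherical factor} are
\begin{equation}\label{eq:Jbeta}
J\Phi(w)=\frac{\Hm(G_w(E))}{\Hm(E)},\qquad
\beta_d(\T_x)=\sup_{z\in\B(0,1)}\Hm(\T_x\cap\B(z,1)).
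\end{equation}
Here $\Hm$ is the Euclidean Hausdorff measure, $\B(z,r)$ is a closed ball of $d$,
and $E\subset\W$ is a Borel set of positive finite measure. That the quotient does
not depend on $E$ is part of what has to be proved.

We leave the Jacobian out of the measure to be differentiated, and simply set
\begin{equation}\label{eq:nu}
\nu(B)=\Hm(\Phi^{-1}(B))
\end{equation}
for Borel sets $B\subset\G$. Its density is given by the following theorem.

\begin{teo}[Blow-up]\label{teo:blowup}
If $\phi$ is intrinsically differentiable at every point of $A$, then for every
$x=\Phi(w)\in\Sigma$ we have
\[
\lim_{r\to0^+}\ \sup_{d(x,y)<r}\frac{\nu(\B(y,r))}{r^M}
=\frac{\beta_d(\T_x)}{J\Phi(w)}.
\]
\end{teo}

A classical covering argument turns this limit into the main result.

\begin{teo}[Area formula]\label{teo:area}
If $\phi$ is intrinsically differentiable at every point of $A$, then $J\Phi$ and
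$x\mapsto\beta_d(\T_x)$ are Borel functions, and every Borel set $B\subset\Sigma$
satisfies
\[
\int_{\Phi^{-1}(B)}J\Phi(w)\,d\Hm(w)=\int_B\beta_d(\T_x)\,d\cS^M(x).
\]
\end{teo}

This is \cite[Theorem~1.2]{CM}, without the assumption that $w\mapsto d\phi_w$ is
continuous. Besides the first properties of homogeneous groups, the proof uses only
calculus, basic measure theory and the $5r$-covering lemma. It relies on no earlier
result about intrinsic graphs.

The plan of obtaining the spherical measure from a density over uncentered balls is
due to Magnani, \cite{Mag15,Mag17}, who builds on \cite[2.10.17--18]{Fed69}. It is
also the plan of \cite{CM}, and we simplify it in three places.

The first is the algebra. The main technical tool of \cite{CM} is Lemma~6.1 there,
which says that the projection between two complements of $\V$ has constant
Jacobian. It is proved by a long computation with the Baker--Campbell--Hausdorff
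formula and block matrices. The blow-up also needs the result of Franchi and
Serapioni that projected left translations preserve the measure of $\W$,
\cite[Lemma~2.20]{FS16}. Lemma~\ref{lem:jac} obtains both facts at once, without
coordinates, from the familiar principle that a continuous dilation invariant
function is constant.

The second is the choice of the measure. In \cite{CM} the blow-up is performed on
$\nu$ weighted by $J\Phi$, so the continuity of $J\Phi$ must be established first.
We multiply by $J\Phi$ only in the last line of the proof, where measurability is
enough.

The third is the blow-up itself. The two bounds on the density have separate proofs
in \cite[Theorem~7.5]{CM}, one by compactness and dominated convergence, the other
by Fatou's lemma. Here both come from one symmetric pair of inclusions. Since the
density turns out to be a true limit, it is automatically Borel, and the general
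theory of \cite{LM22} is not needed.

The closest earlier proof is that of Julia, Nicolussi Golo and Vittone,
\cite[Theorem~1.1]{JNGV22}, for $C^1_H$ submanifolds of Carnot groups with $\W$
normal. The idea of comparing a graph with its tangent subgroup through slightly
enlarged test sets should be credited to their blow-up. They show that the spherical
measure is a Haar measure on homogeneous subgroups, define an implicit area factor by
uniqueness of the Haar measure, and prove that this factor is continuous,
\cite[Lemmas~3.1 and~3.2]{JNGV22}. None of these three steps occurs below.
Antonelli and Merlo, \cite[Theorem~1.3]{AM22}, use their theory of
$\mathcal P$-rectifiable measures to compute the centered Hausdorff measure of almost
everywhere differentiable intrinsic Lipschitz graphs in Carnot groups, with no
continuity assumption on the differential. We do not treat the Hausdorff measure,
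which \cite{JNGV22} also covers, or the Borel domains allowed in \cite{AM22}.

The proof of Theorem~\ref{teo:area} ends in Section~\ref{sect:area}. In
Section~\ref{sect:app} we recover the upper blow-up theorem of \cite{CM} and record
two explicit expressions for $J\Phi$.

\section{Homogeneous groups and intrinsic regularity}\label{sect:groups}

A \emph{homogeneous group} is a finite dimensional real Lie algebra
$\G=V_1\oplus\dots\oplus V_\iota$ with $[V_i,V_j]\subset V_{i+j}$, where $V_k=\{0\}$
for $k>\iota$, made into a group by the Baker--Campbell--Hausdorff product. We write
$P_k$ for the linear projection onto $V_k$. The \emph{dilations}
$\delta_t=\sum_kt^kP_k$, $t>0$, are linear group automorphisms. A \emph{homogeneous
distance} $d$ is left invariant and satisfies $d(\delta_tx,\delta_ty)=t\,d(x,y)$. It
induces the usual topology, and its closed balls are compact. We put $\|x\|=d(0,x)$.

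The norm $|\cdot|$, on vectors and on multivectors, comes from an arbitrary fixed
scalar product. On each $m$-dimensional subspace, $\Hm$ is the Lebesgue measure. The
letter $D$ always denotes the ordinary differential.

A \emph{homogeneous subgroup} $\W$ is a dilation invariant Lie subgroup. It is a
linear subspace, equal to the sum of the spaces $\W\cap V_k$. Its Hausdorff dimension
is $M=\sum_kk\dim(\W\cap V_k)$, so that $\det(\delta_t|_\W)=t^M$.

\subsection{Group projections}

Two homogeneous subgroups form a \emph{couple of complementary subgroups} $(\W,\V)$
if $\W\cap\V=\{0\}$ and $\W\V=\G$. Equivalently, $\W$ meets each coset $x\V$ in
exactly one point, which we call $\pi_\W(x)$. All group projections in this paper are
taken along the same subgroup $\V$. We leave aside the trivial case $\W=\{0\}$, in
which $\Sigma$ has at most one point. The next lemma is well known.

\begin{lem}\label{lem:proj}
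The map $\pi_\W$ is smooth and commutes with dilations. There is $C>0$ such that
$\|\pi_\W(x)\|\le C\|x\|$ for all $x\in\G$.
\end{lem}

\begin{proof}
Dilations preserve $\W$ and $\V$, hence they commute with $\pi_\W$. The product map
$\W\times\V\to\G$ is a smooth bijection, so $\dim\W+\dim\V\ge\dim\G$. As
$\W\cap\V=\{0\}$, its differential at the origin, $(w,v)\mapsto w+v$, is invertible.
Thus $\pi_\W$ is smooth near $0$, and by dilation it is smooth everywhere. Take for
$C$ the maximum of $\|\pi_\W\|$ on $\B(0,1)$.
\end{proof}

\subsection{Intrinsic differentiability}

For $x\in\Sigma$, the translated graph $x^{-1}\Sigma$ is parametrized by
\[
\Phi^x(\eta)=x^{-1}\Phi(\pi_\W(x\eta)),\qquad
\eta\in A^x=\{\eta\in\W:\pi_\W(x\eta)\in A\}.
\]
The set $A^x$ is an open neighbourhood of $0$ in $\W$, and $\Phi^x(0)=0$. Since
$\Phi^x(\eta)\in\eta\V$, we can write $\Phi^x(\eta)=\eta\,\phi_{x^{-1}}(\eta)$. This
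defines the usual \emph{translated map} $\phi_{x^{-1}}:A^x\to\V$.

\begin{deff}
A map $L:\W\to\V$ is \emph{intrinsically linear} if $\{\eta L(\eta):\eta\in\W\}$ is a
homogeneous subgroup. Let $w\in A$ and $x=\Phi(w)$. The map $\phi$ is
\emph{intrinsically differentiable} at $w$ if some intrinsically linear map $d\phi_w$
satisfies $\|d\phi_w(\eta)^{-1}\phi_{x^{-1}}(\eta)\|=o(\|\eta\|)$ as $\eta\to0$. In
this case we set $G_w(\eta)=\eta\,d\phi_w(\eta)$ and call $\T_x=G_w(\W)$ the
\emph{tangent subgroup} at $x$.
\end{deff}

By left invariance, the condition in this definition reads
\begin{equation}\label{eq:diff}
d(G_w(\eta),\Phi^x(\eta))=o(\|\eta\|)\qquad\text{as }\eta\to0.
\end{equation}
For $\eta\in\W$, the only point of $\T_x$ in $\eta\V$ is $G_w(\eta)$. Hence
$(\T_x,\V)$ is a couple of complementary subgroups and
\begin{equation}\label{eq:Gproj}
G_w=\pi_{\T_x}|_\W.
\end{equation}
By Lemma~\ref{lem:proj}, $G_w$ is smooth and commutes with dilations. Then
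\eqref{eq:diff} gives
\begin{equation}\label{eq:Glim}
G_w(\eta)=\lim_{t\to0^+}\delta_{1/t}\Phi^x(\delta_t\eta)\qquad
\text{for all }\eta\in\W,
\end{equation}
and it also shows that $\Phi^x$ is continuous at $0$. Since
$\Phi(w')=x\,\Phi^x(\pi_\W(x^{-1}w'))$ for $w'\in A$ and $\pi_\W(x^{-1}w)=0$, the map
$\Phi$ is continuous at $w$.

\begin{Remark}
In \cite{CM,FMS14} the tangent subgroup is described by cones, as the homogeneous
subgroup $\T$ complementary to $\V$ with
$\dist(\Phi^x(\eta),\T)=o(\|\Phi^x(\eta)\|)$ as $\eta\to0$. This is the same object.
Indeed, $\T_x$ has this property by \eqref{eq:diff}, because
$\|\eta\|\le C\|\Phi^x(\eta)\|$. Conversely, any such $\T$ contains $\T_x$ by
\eqref{eq:Glim}, and both meet each coset of $\V$ exactly once.
\end{Remark}

\section{Spherical measure and density}\label{sect:density}

The \emph{spherical measure} is $\cS^M=\sup_{\rho>0}\cS^M_\rho$, where
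\[
\cS^M_\rho(E)=\inf\Big\{\sum_jr_j^M:\ E\subset\bigcup_j\B(y_j,r_j),\
0<r_j\le\rho\Big\}.
\]
This is the normalization of \cite{CM}, where the gauge is written $(\diam/2)^M$ and
balls of radius $r$ have diameter $2r$, as they do whenever $V_1\ne\{0\}$. For a Borel
measure $\nu$ on $\G$ we put
\[
\nu_r(x)=\sup\{\nu(\B(y,r)):d(x,y)<r\}.
\]

The next lemma is an easy case of the measure-theoretic area formula,
\cite{Mag15,LM22}. For completeness we include its proof, which is Federer's
argument, \cite[2.10.17--18]{Fed69}. We use the $5r$-covering lemma,
\cite[Theorem~1.2]{Hei01}: every family $\cF$ of balls with bounded radii has a
disjoint subfamily such that each ball of $\cF$ meets some $\B(y,r)$ of the subfamily
and lies in the corresponding $\B(y,5r)$.

\begin{lem}\label{lem:density}
Let $\nu$ be a Borel measure on $\G$, finite on bounded sets. Suppose that
$\theta(x)=\lim_{r\to0^+}r^{-M}\nu_r(x)$ exists in $(0,\infty)$ at every point of a
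Borel set $\Sigma$. Then $\theta$ is Borel, and $\nu(B)=\int_B\theta\,d\cS^M$ for all
Borel sets $B\subset\Sigma$.
\end{lem}

\begin{proof}
Each set $\{\nu_r>c\}$ is a union of open balls. So $\nu_r$ is lower semicontinuous
and $\theta$ is Borel. Let $E\subset\Sigma$ be a Borel set and let $c>0$.

\smallskip
\textbf{Claim 1:} If $\theta<c$ on $E$, then $\nu(E)\le c\,\cS^M(E)$.

The relatively closed sets $E_k=\{x\in E:\nu_s(x)\le cs^M\text{ for all }s<1/k\}$
increase to $E$. A closed ball of radius $r<1/k$ that meets $E_k$ has measure at most
$cs^M$ for every $s\in(r,1/k)$, hence at most $cr^M$. Therefore
$\nu(E_k)\le c\,\cS^M(E)$, and we let $k\to\infty$.

\smallskip
\textbf{Claim 2:} If $\theta>c$ on $E$, then $\nu(E)\ge c\,\cS^M(E)$.

By outer regularity, it suffices to prove $c\,\cS^M_{5\rho}(E)\le\nu(O)$ for every
$\rho>0$ and every open $O\supset E$ of finite measure. Let $\cF$ consist of the balls
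$\B(y,r)\subset O$ with $r\le\rho$ and $\nu(\B(y,r))>cr^M$. Each point of $E$ lies in
arbitrarily small balls of $\cF$. The disjoint balls $\B_j=\B(y_j,r_j)$ given by the
covering lemma are countably many and satisfy $c\sum_jr_j^M\le\nu(O)$. A point of $E$
outside the closed set $\B_1\cup\dots\cup\B_n$ lies in a ball of $\cF$ that misses
this set, hence it lies in $\B(y_j,5r_j)$ for some $j>n$. Thus
\[
\cS^M_{5\rho}(E)\le\sum_{j\le n}r_j^M+5^M\sum_{j>n}r_j^M,
\]
and the claim follows as $n\to\infty$.

\smallskip
Now fix $\tau>1$ and split $B$ into the sets
$B_k=\{x\in B:\tau^k\le\theta(x)<\tau^{k+1}\}$, $k\in\Z$. Both $\nu(B_k)$ and
$\int_{B_k}\theta\,d\cS^M$ lie between $\tau^{k-1}\cS^M(B_k)$ and
$\tau^{k+1}\cS^M(B_k)$. Summing over $k$, each of $\nu(B)$ and
$\int_B\theta\,d\cS^M$ is at most $\tau^2$ times the other. Let $\tau\to1$.
\end{proof}

\section{A scaling lemma for the Jacobian of projections}\label{sect:jac}

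All the information that we need on how projections distort measure is in the
following lemma.

\begin{lem}[Scaling lemma]\label{lem:jac}
Let $(\W,\V)$ and $(\U,\V)$ be couples of complementary subgroups. For each $x\in\G$,
the map
\[
F_x:\W\to\U,\qquad F_x(\eta)=\pi_\U(x\eta),
\]
is a diffeomorphism. Its Euclidean Jacobian is a constant $J(\U)>0$, which depends
neither on $\eta$ nor on $x$. In particular,
\[
\Hm(F_x(E))=J(\U)\,\Hm(E)\qquad\text{for all Borel sets }E\subset\W.
\]
Moreover, $\det(\delta_t|_\U)=t^M$ and $J(\W)=1$.
\end{lem}

\begin{proof}
For $\eta\in\W$ and $u\in\U$, the equality $u=F_x(\eta)$ means $u\V=x\eta\V$. So
$F_x$ has the inverse $u\mapsto\pi_\W(x^{-1}u)$, and both maps are smooth by
Lemma~\ref{lem:proj}. Hence $j(x,\eta)=|\det DF_x(\eta)|$, computed in orthonormal
bases of $\W$ and $\U$, is a positive continuous function on $\G\times\W$.
Differentiating $F_{\delta_tx}(\delta_t\eta)=\delta_tF_x(\eta)$ with respect to
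$\eta$, we get
\[
j(\delta_tx,\delta_t\eta)\,t^M=\det(\delta_t|_\U)\,j(x,\eta).
\]
At $(x,\eta)=(0,0)$ this gives $\det(\delta_t|_\U)=t^M$. Therefore
$j(x,\eta)=j(\delta_tx,\delta_t\eta)$ for all $t>0$, and letting $t\to0$ we find
$j(x,\eta)=j(0,0)$. If $\U=\W$, then $F_0$ is the identity and $j(0,0)=1$.
\end{proof}

\section{Proof of the area formula}\label{sect:area}

From now on $\phi$ is intrinsically differentiable at every point of $A$. Then $\Phi$
is continuous, so $\Sigma$ is $\sigma$-compact and \eqref{eq:nu} defines a Borel
measure $\nu$. This measure is finite on bounded sets, because
$\Phi^{-1}(B)\subset\pi_\W(B)$.

\subsection{The intrinsic Jacobian}

We fix a basis $(e_1,\dots,e_m)$ of $\W$ in which each $e_i$ belongs to some layer
$V_{k_i}$.

\begin{prop}\label{prop:J}
The number $J\Phi(w)$ in \eqref{eq:Jbeta} is positive and independent of $E$. It is a
Borel function of $w$, given by
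\begin{equation}\label{eq:Jformula}
J\Phi(w)=\frac{|P_{k_1}G_w(e_1)\wedge\dots\wedge P_{k_m}G_w(e_m)|}
{|e_1\wedge\dots\wedge e_m|}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:Gproj}, $G_w$ is the map $F_0$ of Lemma~\ref{lem:jac} for
$\U=\T_{\Phi(w)}$. So, for every $E$, the quotient $J\Phi(w)$ equals the Jacobian of
the injective linear map $DG_w(0)$. Like $G_w$, this map commutes with dilations,
hence it sends $\W\cap V_k$ into $V_k$. For $e\in\W\cap V_k$ we have
$t^ke=\delta_te$, so
\[
DG_w(0)e=P_kDG_w(0)e=\lim_{t\to0^+}t^{-k}P_kG_w(\delta_te)=P_kG_w(e).
\]
This proves \eqref{eq:Jformula}. By \eqref{eq:Glim}, $w\mapsto G_w(e)$ is the
pointwise limit as $n\to\infty$ of the maps
$w\mapsto\delta_n\Phi^{\Phi(w)}(\delta_{1/n}e)$, each defined and continuous on an
open subset of $A$ and extended by $0$ elsewhere. Hence it is Borel, and so is
$J\Phi$.
\end{proof}

\subsection{Blow-up and conclusion}

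\begin{proof}[Proof of Theorem~\ref{teo:blowup}]
Fix $x=\Phi(w)$ and put $\theta=\beta_d(\T_x)/J\Phi(w)$. We compare the sets
\[
S(z,r)=\{\eta\in A^x:\Phi^x(\eta)\in\B(z,r)\},\qquad
T(z,r)=\{\eta\in\W:G_w(\eta)\in\B(z,r)\}.
\]
The map $\eta\mapsto\pi_\W(x\eta)$ takes $S(z,r)$ onto $\Phi^{-1}(\B(xz,r))$. The map
$G_w$ takes $T(z,r)$ onto
$\T_x\cap\B(z,r)=\delta_r\big(\T_x\cap\B(\delta_{1/r}z,1)\big)$. Applying
Lemma~\ref{lem:jac} to these two maps, with $\U=\W$ and $\U=\T_x$ respectively, we
obtain for every $r>0$
\begin{equation}\label{eq:sups}
\nu_r(x)=\sup_{\|z\|<r}\Hm(S(z,r)),\qquad
\theta\,r^M=\sup_{\|z\|\le r}\Hm(T(z,r)).
\end{equation}

Fix $\lambda>1$. By \eqref{eq:diff}, there is $r_0>0$ such that, for $r<r_0$, every
$\eta\in\W$ with $\|\eta\|\le2Cr$ belongs to $A^x$ and satisfies
\[
d(G_w(\eta),\Phi^x(\eta))\le(\lambda-1)r.
\]
Let $\|z\|\le r<r_0$. Each $\eta\in S(z,r)\cup T(z,r)$ is the image under $\pi_\W$ of
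a point of $\B(z,r)\subset\B(0,2r)$, so $\|\eta\|\le2Cr$ by Lemma~\ref{lem:proj}. The
triangle inequality now gives
\[
S(z,r)\subset T(z,\lambda r)\qquad\text{and}\qquad T(z,r)\subset S(z,\lambda r).
\]
By \eqref{eq:sups}, these inclusions yield $\nu_r(x)\le\theta\,(\lambda r)^M$ and
$\theta\,r^M\le\nu_{\lambda r}(x)$. Using the latter with $r/\lambda$ in place of $r$,
we get
\[
\lambda^{-M}\theta\le r^{-M}\nu_r(x)\le\lambda^M\theta\qquad\text{for all }r<r_0.
\]
Since $\lambda>1$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:area}]
The spherical factor $\beta_d(\T_x)$ is positive and finite, since it lies between
$\Hm(\T_x\cap\B(0,1))$ and $\Hm(\T_x\cap\B(0,2))$. By Theorem~\ref{teo:blowup}, we can
apply Lemma~\ref{lem:density} with $\theta(x)=\beta_d(\T_x)/J\Phi(\pi_\W(x))$. As
$\theta$ and $J\Phi$ are Borel, so is $x\mapsto\beta_d(\T_x)$. Finally,
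$\pi_\W\circ\Phi$ is the identity of $A$, hence
\[
\int_{\Phi^{-1}(B)}J\Phi\,d\Hm=\int_BJ\Phi\circ\pi_\W\,d\nu
=\int_B(J\Phi\circ\pi_\W)\,\theta\,d\cS^M=\int_B\beta_d(\T_x)\,d\cS^M(x).\qedhere
\]
\end{proof}

\section{Applications}\label{sect:app}

Nothing in this section is needed for the area formula. We show that the principal
intermediate results of \cite{CM} also follow from the argument above.

\subsection{The upper blow-up}

Let $\mu(B)=\int_{\Phi^{-1}(B)}J\Phi\,d\Hm$. Its \emph{spherical Federer density} is
\[
\mathfrak s^M(\mu,x)=\limsup_{r\to0^+}\ \sup_{d(x,y)\le r}\frac{\mu(\B(y,r))}{r^M}.
\]
As in \cite{CM}, intrinsically linear maps carry the topology of uniform convergence
on $\{\eta\in\W:\|\eta\|=1\}$.

\begin{cor}[{\cite[Theorem~1.1]{CM}}]
If $w\mapsto d\phi_w$ is continuous, then $J\Phi$ is continuous and
$\mathfrak s^M(\mu,x)=\beta_d(\T_x)$ for all $x\in\Sigma$.
\end{cor}

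\begin{proof}
Choose the basis with $\|e_i\|=1$. Each map $w\mapsto G_w(e_i)$ is then continuous,
and so is $J\Phi$, by \eqref{eq:Jformula}. Let $x=\Phi(w)$. As $r\to0$ we have
$\mu(\B)=(J\Phi(w)+o(1))\,\nu(\B)$, uniformly over the closed balls $\B$ of radius $r$
that contain $x$. The supremum of $\nu(\B)$ over these balls lies between $\nu_r(x)$
and $\nu_{\lambda r}(x)$ for every $\lambda>1$, and Theorem~\ref{teo:blowup} applies.
\end{proof}

\subsection{Explicit forms of the Jacobian}

The first equality below is \cite[Proposition~7.2]{CM}. The second expresses $J\Phi$
through partial derivatives for an arbitrary couple $(\W,\V)$. These are derivatives
of the translated map, rather than the derivatives along projected vector fields used
in \cite[Section~8.2]{CM} for horizontal $\V$.

\begin{cor}
Let $x=\Phi(w)$, and let $\bV$, $\bW$, $\bU$ be unit simple multivectors orienting
$\V$, $\W$, $\T_x$. Then the limits
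$\partial_i\phi(w)=\lim_{s\to0^+}s^{-1}P_{k_i}\phi_{x^{-1}}(se_i)$ exist, and
\[
J\Phi(w)=\frac{|\bV\wedge\bW|}{|\bV\wedge\bU|}
=\frac{|(e_1+\partial_1\phi(w))\wedge\dots\wedge(e_m+\partial_m\phi(w))|}
{|e_1\wedge\dots\wedge e_m|}.
\]
\end{cor}

\begin{proof}
The map $\pi_{\T_x}$ is the identity on $\T_x$ and vanishes on $\V$, so
$D\pi_{\T_x}(0)$ is the linear projection onto $\T_x$ along $\V$. It changes each
vector by an element of $\V$, and by \eqref{eq:Gproj} it sends $\bW$ to
$\pm J\Phi(w)\,\bU$. Hence $\bV\wedge\bW=\pm J\Phi(w)\,\bV\wedge\bU$.

If $e\in V_k$ and $v\in\G$, then $P_k(ev)=e+P_kv$, because all brackets involving $e$
lie in higher layers. Applying $P_{k_i}$ to \eqref{eq:Glim}, with $\eta=e_i$ and
$s=t^{k_i}$, we get $P_{k_i}G_w(e_i)=e_i+\partial_i\phi(w)$. It remains to insert this
in \eqref{eq:Jformula}.
\end{proof}

\end{document}
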